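# Degeneracies, Stability Niches and Pattern Selection on Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled maps are studied on a tree with ramification $R$, depth $L$ and $N$ cells. The characteristic polynomial of the coupling matrix is factored over the rationals. The count of distinct eigenvalues given by Cosenza and Tucci is proved for $R\ge4$ and corrected for $R=2,3$. Their niches of period-two stability survive at infinite depth if and only if $R\ge22$. Two nonlinear problems are then treated. First, the largest perturbation tolerated by a synchronized periodic state is $N^{-\alpha+o(1)}$, with an explicit exponent that is positive inside the surviving niche. Second, the nondegenerate stable patterns born at a degenerate period doubling are classified: an active subtree has either all its daughter subtrees active or exactly one. For the logistic map this gives the exact number of stable patterns when $3\nmid R$. That number is exponential in $N$.

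## I. Introduction

Porous solids, vascular networks and dendrites are branched on many scales, and a reaction–diffusion process in such a medium differs from one on a periodic lattice. A regular tree is the simplest model of this geometry. It has a very large symmetry group, so its normal modes are highly degenerate. It also has a finite fraction of its cells on the boundary.

Coupled maps on trees were studied by Gade, Cerdeira and Ramaswamy [1]. Cosenza and Tucci [2] described the modes of the diffusive coupling matrix and counted $(L+1)(L+2)/2$ distinct eigenvalues. They showed that gaps between eigenvalues produce niches in the stability boundary of synchronized states, and they displayed one pattern formed just outside a niche. The spectrum has since been derived in terms of explicit polynomials [3–5], and the infinite-volume limit of finite trees has been identified [6]. To my knowledge these works do not decide when the polynomials share zeros or which niches persist at large depth. Nor do they determine how large a perturbation synchronization withstands, or which combinations of degenerate modes are stable.

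This article takes up these four questions. Section II fixes the model. Section III determines all degeneracies, using the argument by which Salem numbers are constructed [7]. Section IV treats the niches, the tolerated perturbations and the selection of patterns. The ellipses that appear there are the $\ell^p$ spectra of homogeneous trees [8], and the amplification they describe is a convective instability of the kind known in one-way lattices [9]. The splitting of a single group of $R$ identical units into two clusters is known from bifurcation theory with permutation symmetry [10], and general existence results for wreath-product symmetry are given in [11]. What is added here is the stability classification for the whole hierarchy of interacting groups. Section V contains the conclusions.

## II. Coupled map lattice model

Let $R\ge2$. The tree has $N=(R^{L+1}-1)/(R-1)$ cells. The height $h(v)$ of a cell is its distance from the boundary, so boundary cells have $h=0$ and the root $o$ has $h=L$. The dynamics is that of Ref. [2],

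$$
{\bf x}_{t+1}={\bf f}({\bf x}_t)+\gamma{\bf M}{\bf x}_t,\qquad ({\bf Mx})(v)=\sum_{w\sim v}[x(w)-x(v)].\tag{1}
$$

Write $\Delta=-{\bf M}$ and $g=-\gamma\neq0$. The eigenvalues $\omega$ of $\Delta$ are nonnegative. Products of vectors are taken cell by cell.

Let $f$ be $C^2$, with an orbit $\bar x_t$ of period $K$. A small deviation $\xi_t$ from the synchronized state obeys

$$
\xi_{t+1}=A_t\xi_t+{\cal N}_t(\xi_t),\qquad A_t=f'(\bar x_t)+g\Delta,\qquad |{\cal N}_t(\xi)(v)|\le C_f\,\xi(v)^2 .\tag{2}
$$

The state is linearly stable when $|S(\omega)|<1$ at every eigenvalue [12], where

$$
S(\omega)=\prod_{k=1}^{K}[f'(\bar x_k)+g\omega].\tag{3}
$$

For the period-two orbit of $f(x)=\lambda x(1-x)$,

$$
S(\omega)=(g\omega-1)^2-D,\qquad D=(\lambda-1)^2-4 .\tag{4}
$$

## III. Spectrum of the coupling matrix

### Layered and degenerate eigenmodes

Define polynomials in $\omega$ by

$$
P_{-1}=P_0=1,\qquad P_{h+1}=(R+1-\omega)P_h-RP_{h-1}.\tag{5}
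$$

Let $z_\pm(\omega)$ be the roots of $z^2-(R+1-\omega)z+R$, with $|z_-|\le\sqrt R\le|z_+|$. Then

$$
P_h=\frac{(1-z_-)z_+^{h+1}-(1-z_+)z_-^{h+1}}{z_+-z_-}.\tag{6}
$$

The *band* is the interval $[\omega_-,\omega_+]$, where $\omega_\pm=(\sqrt R\pm1)^2$. In it put $\omega=R+1-2\sqrt R\cos\theta$, so that

$$
P_h=R^{h/2}\,\frac{\sin(h+1)\theta-\sqrt R\,\sin h\theta}{\sin\theta}.\tag{7}
$$

The vector ${\bf P}$ with components $P_{h(v)}$ satisfies

$$
(\Delta-\omega){\bf P}=(P_{L+1}-P_L)\,\delta_o .\tag{8}
$$

The following description is known [2–5]. The layered eigenvalues are the zeros of $P_{L+1}-P_L$, namely

$$
0\quad\text{and}\quad R+1-2\sqrt R\cos\frac{j\pi}{L+1},\qquad j=1,\dots,L.\tag{9}
$$

The remaining modes belong to zeros of $P_m$, $1\le m\le L$. For such a zero, and a cell $i$ of height $m-1$, let $\psi_i$ be the normalized restriction of ${\bf P}$ to the subtree of $i$. The modes are the combinations $\sum_iu_i\psi_i$ whose coefficients sum to zero in each group of $R$ sisters. They span a space of dimension $(R-1)R^{L-m}$.

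By Eq. (7), $P_m$ has sign $(-1)^j$ at $\theta=j\pi/m$ for $j=1,\dots,m$. Also $P_m(0)=1$. Its zeros are therefore simple and positive, and all but possibly the smallest, $\omega^{(m)}$, lie inside the band. Zeros of successive $P_m$ interlace, so $1=\omega^{(1)}>\omega^{(2)}>\cdots$. For fixed $0<\omega<\omega_-$, Eq. (6) is negative at large $m$, so $\omega^{(m)}\to0$. The closure of the union of the spectra over all depths is thus

$$
\Sigma=\{0\}\cup\{\omega^{(m)}\}_{m\ge1}\cup[\omega_-,\omega_+].
$$

### Accidental degeneracies

Call the following zeros of $P_m$ *resonant*.

| $R$ | $m$ | $\omega$ | $\theta$ |
|---|---|---|---|
| 2 | $1 \bmod 4$ | $1$ | $\pi/4$ |
| 2 | $2 \bmod 12$ | $2-\sqrt3,\ \ 2+\sqrt3$ | $\pi/12,\ \ 7\pi/12$ |
| 3 | $1 \bmod 6$ | $1$ | $\pi/6$ |

**Result 1.** *After its resonant zeros are divided out, $P_m$ is constant or irreducible over $\mathbb Q$. Only a resonant zero can be shared by two of the $P_m$, or by one of them and the list (9). For $L\ge2$ the number of distinct eigenvalues is*

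$$
\Omega=\frac{(L+1)(L+2)}2-\begin{cases}0,&R\ge4,\\ \lfloor\frac{L-1}{6}\rfloor+\chi_6,&R=3,\\ \lfloor\frac{L-1}{4}\rfloor+\chi_4+2\lfloor\frac{L-2}{12}\rfloor+2\chi_{12},&R=2,\end{cases}\tag{10}
$$

*where $\chi_k=1$ if $k$ divides $L+1$, and $\chi_k=0$ otherwise.*

The first step is to find all zeros with $0<\theta<\pi$ and $\theta/\pi$ rational. Put $\zeta=e^{2i\theta}$. Equation (7) gives

$$
|1-\zeta^{m+1}|^2=R\,|1-\zeta^m|^2 ,\tag{11}
$$

and neither side vanishes, since $\zeta\ne1$. Let $k$ and $l$ be the orders of $\zeta^{m+1}$ and $\zeta^m$. The geometric mean of $|1-\eta|^2$ over the primitive $k$th roots of unity $\eta$ is $\nu(k)=p^{2/\varphi(k)}$ if $k$ is a power of a prime $p$, and $\nu(k)=1$ otherwise. Here $\varphi$ is Euler's function.

Multiplying the Galois conjugates of Eq. (11) gives $\nu(k)=R\,\nu(l)\ge2$, which forces $k\le5$. The value $k=5$ is excluded because $\sqrt5/R$ is not an algebraic integer. The left side of Eq. (11) is therefore $4$, $3$ or $2$. Then $|1-\zeta^m|^2$ is a rational algebraic integer, hence an integer, and

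$$
(R;k,l)=(4;2,6),\quad(2;2,4),\quad(2;4,6)\quad\text{or}\quad(3;3,6).
$$

The order of $\zeta$ is the least common multiple of $k$ and $l$. The first case would require both $m$ and $m+1$ to be odd. The other cases require, respectively, $m\equiv1\pmod4$, $m\equiv2\pmod{12}$ and $m\equiv1\pmod6$. Exactly one angle of each pair $\theta,\pi-\theta$ satisfies the unsquared equation, and substitution gives the table.

Next, consider an irreducible factor of $P_m$ with all its zeros in the band. A zero at a band edge occurs only for $(R,m)=(4,1)$, where $P_1$ is linear. For any other zero, $e^{i\theta}$ is a root of

$$
t^{2m+2}-\sqrt R\,t^{2m+1}+\sqrt R\,t-1,
$$

so $\zeta$ is an algebraic integer. All conjugates of $\zeta+\zeta^{-1}=(R+1-\omega)^2/R-2$ lie in $[-2,2]$, so all conjugates of $\zeta$ have modulus one. By Kronecker's theorem $\zeta$ is a root of unity, and the zero is resonant. At most one irreducible factor can have a zero outside the band. This proves the first assertion.

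Finally, suppose $P_m(\omega)=0$. Then $P_{m+1}\neq0$, and Eq. (5) gives

$$
P_{m+j}=P_{m+1}\,\frac{z_+^j-z_-^j}{z_+-z_-}.
$$

This vanishes only at band points with $\theta/\pi$ rational and $0<\theta<\pi$. The nonzero numbers (9) are also such points. Every coincidence is therefore resonant, and counting the repetitions in the table gives Eq. (10).

### An example

The tree $(R,L)=(2,11)$ of Fig. 4 of Ref. [2] has $73$ distinct eigenvalues rather than $78$. The eigenvalue $1$ is a zero of $P_1$, $P_5$ and $P_9$, and it is also layered. The eigenvalues $2\pm\sqrt3$ are zeros of $P_2$ and are layered as well.

## IV. Bifurcation structure and stability of synchronized states

### Niches at large depth

Consider Eq. (4) for $\lambda>1+\sqrt5$, and put $b=\sqrt{D-1}$. The *niche* between consecutive eigenvalues $\omega'<\omega''$ is the set of linearly stable points $(g,\lambda)$ with $\omega'<1/g<\omega''$. It is given by

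$$
g\omega'<1-b,\qquad g\omega''>1+b,\qquad g\omega_{\max}<1+\sqrt{2+b^2}.\tag{12}
$$

Its height is the supremum of $\lambda-1-\sqrt5$ over this set.

**Result 2.** *The niche is nonempty if and only if $\omega''>(\sqrt2-1)\omega_{\max}$. The greatest height of the niches within the band is of exact order $L^{-2}$. A point lies in a niche for infinitely many $L$ if and only if*

$$
\frac{1+b}{\omega_-}\le g\le\frac{1+\sqrt{2+b^2}}{\omega_+},\qquad g<1-b,\tag{13}
$$

*and it then does so for every $L$. Such points exist if and only if $R\ge22$.*

For $b>0$ one has $(1+\sqrt{2+b^2})/(1+b)<1+\sqrt2$. Hence Eq. (12) implies $\omega_{\max}/\omega''<1+\sqrt2$. Conversely, if this holds, Eq. (12) is satisfied with $1/g$ slightly below $\omega''$ and $b$ small.

By Eq. (9), gaps within the band have length at most $2\pi\sqrt R/(L+1)$. Equation (12) then gives

$$
b<\frac{\omega''-\omega'}{\omega''+\omega'}=O(1/L),
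$$

so the heights are $O(L^{-2})$.

To see that this order is attained, note that the numerator in Eq. (7) has modulus at least $1$ at $\theta=\pi/2$. For $h\le L$ its derivative is bounded by $(1+\sqrt R)(L+1)$. The layered angles other than $\pi/2$ are at least $\pi/(2L+2)$ away from it. There is therefore a gap of length of order $1/L$ just above $\omega=R+1$. With $1/g$ at its centre, $g\omega_{\max}<2$, and Eq. (12) allows $b$ of order $1/L$.

Now suppose that a point lies in a niche for infinitely many $L$. The interval $[(1-b)/g,(1+b)/g]$ contains no eigenvalue of these trees and lies below $\omega_+$. Since the numbers (9) become dense in the band, $(1+b)/g\le\omega_-$. Letting $L\to\infty$ in the last inequality of Eq. (12) gives the upper bound on $g$ in Eq. (13).

These two bounds require $\omega_+/\omega_-<1+\sqrt2$, which is equivalent to

$$
\frac{R+1}{\sqrt R}>2+2\sqrt2,\qquad\text{that is,}\qquad R\ge22 .
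$$

They also give $g<1$. Since $\omega=1$ is always an eigenvalue, $g<1-b$.

Conversely, for $R\ge22$ every eigenvalue lies in $[0,1]$ or in the open band, so Eq. (13) implies Eq. (12) for every $L$. The set (13) is nonempty for small $b$, and Result 2 follows. In particular, all the period-two niches of the ternary tree studied in Ref. [2] close as the depth grows.

### Size of the tolerated perturbations

Now let $f$ and $K$ be arbitrary, and suppose that $|S|<1$ on $\Sigma$. The synchronized state is then linearly stable at every depth, with a uniform margin. Let $r_L(\delta)$ be the supremum of the $r$ such that $\max_v|\xi_0(v)|\le r$ implies $|\xi_t(v)|\le\delta$ for all $v$ and $t$.

**Result 3.** *Let $\rho=\max\{|z_-(\omega)|:\ \omega\in\mathbb C,\ |S(\omega)|\ge1\}$. For every sufficiently small fixed $\delta>0$,*

$$
r_L(\delta)=N^{-\alpha+o(1)}\quad(L\to\infty),\qquad \alpha=\max\Big\{0,\frac{\ln\rho}{\ln R}\Big\}<\frac12 .\tag{14}
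$$

*If $\rho<1$, then $r_L(\delta)$ is bounded away from zero.*

The set $|z_-|\ge1$ is the filled ellipse with centre $R+1$ and semiaxes $R+1$ and $R-1$. Thus stability that is uniform in the depth is decided by the values of $S$ on a complex ellipse, although ${\bf M}$ is symmetric. The inequality $\rho<\sqrt R$ holds because $|z_-|=\sqrt R$ only on the band.

*A linear estimate.* Fix $\sigma$ with $\rho<\sigma<\sqrt R$ and $\sigma\ge1$, and put $\|\xi\|_\sigma=\max_v|\xi(v)|\sigma^{-h(v)}$. I claim that every solution of $e_{t+1}=A_te_t+\phi_t$ satisfies

$$
\|e_t\|_\sigma\le C_\sigma\Big(\|e_0\|_\sigma+\max_{s<t}\|\phi_s\|_\sigma\Big),\tag{15}
$$

with $C_\sigma$ independent of $t$ and $L$.

On the compact set $\Sigma\cup\{|z_-|\ge\sigma\}$ one has $|S|<\vartheta$ for some $\vartheta<1$. Let $\Gamma$ be the curve $|S|=\vartheta$, which encloses this set. On $\Gamma$ no $P_h$ vanishes, $z_-\ne1$, and $|z_+|>R/\sigma>\sigma$. By Eq. (6), $|P_h|/|z_+|^h$ is bounded above and away from zero, uniformly in $h$ and $\omega\in\Gamma$.

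Suppose a vector solves $(\Delta-\omega)\phi=0$ on the subtree of a cell of height $h$. Induction from the boundary shows that its value at that cell is $P_h/P_{h+1}$ times its value at the parent. Apply this twice to the symmetric matrix $G=(\Delta-\omega)^{-1}$. If $a$ is the last common ancestor of $v$ and $w$, the outcome is

$$
G(v,w)=G(a,a)\,\frac{P_{h(v)}P_{h(w)}}{P_{h(a)}^2}.\tag{16}
$$

Moreover $|G(a,a)|\le1/{\rm dist}(\Gamma,\Sigma)$. At most $R^j$ cells are reached from $v$ by $i$ steps toward the root followed by $j$ steps away from it. Therefore

$$
\|G\|_\sigma\le C\sum_{i,j\ge0}\Big(\frac{\sigma}{|z_+|}\Big)^i\Big(\frac{R}{\sigma|z_+|}\Big)^j ,
$$

which is bounded uniformly on $\Gamma$ and in $L$. Cauchy's formula gives $\|S(\Delta)^n\|_\sigma\le C\vartheta^n$. The $A_t$ commute and are uniformly bounded in this norm, so their products decay geometrically. Summing over the sources proves Eq. (15).

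*Lower bound on $r_L$.* By Eq. (2), $\|{\cal N}_t(\xi)\|_\sigma\le C_f\sigma^L\|\xi\|_\sigma^2$. Choose $\eta>0$ with $4C_fC_\sigma^2\eta\le1$ and $2C_\sigma\eta\le\delta$. If $\max|\xi_0|\le\eta\sigma^{-L}$, induction with Eq. (15) gives $\|\xi_t\|_\sigma\le2C_\sigma\eta\sigma^{-L}$ for all $t$. Hence $r_L\ge\eta\sigma^{-L}$ for every admissible $\sigma$. Since $r_L\le\delta$, this settles the case $\rho\le1$.

*Upper bound on $r_L$.* Let $\rho>1$. Let $y_t$ solve the linearized equation, with $y_0=1$ on the boundary and $y_0=0$ elsewhere. This solution is layered. Write $Y(h)$ for the supremum over $t$ of $|y_t|$ at height $h$.

For $1<\rho'<\rho$, the open mapping theorem provides $\omega$ with $|S(\omega)|>1$ and $|z_-(\omega)|>\rho'$. By Eq. (8), the bounded sequence $\Phi_t=\sum_vP_{h(v)}y_t(v)$ satisfies

$$
\Phi_{t+1}=[f'(\bar x_t)+g\omega]\,\Phi_t+g(P_{L+1}-P_L)\,y_t(o),\qquad\Phi_0=R^L .
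$$

Divide by $s_t=\prod_{k\le t}[f'(\bar x_k)+g\omega]$, which grows geometrically, and sum over $t$. This gives

$$
R^L=-g(P_{L+1}-P_L)\sum_{t\ge0}\frac{y_t(o)}{s_t}.
$$

Hence $Y(L)\ge c'R^L/|z_+|^L\ge c'\rho'^L$, with $c'>0$ independent of $L$. Together with Eq. (15),

$$
Y(L)=\rho^{L+o(L)},\qquad Y(h)\le\rho^{h+o(L)}\quad(0\le h\le L).\tag{17}
$$

It remains to show that the nonlinearity does not stop this growth early. Fix $\sigma$ with $\rho<\sigma<\min(\rho^2,\sqrt R)$, and let $H$ maximize $Y(h)\sigma^{-h/2}$. Since $\sqrt\sigma<\rho$, Eq. (17) implies $H=L-o(L)$ and $Y(H)=\rho^{L+o(L)}$.

Take $\xi_0=\varepsilon y_0$ with $\varepsilon=3\delta/Y(H)$, and suppose that $|\xi_t(v)|\le\delta$ always. Put $e_t=\xi_t-\varepsilon y_t$. Treating the cases $|e_t|\le\varepsilon|y_t|$ and $|e_t|>\varepsilon|y_t|$ separately, one finds at every cell

$$
\xi_t^2\le4\varepsilon^2y_t^2+2\delta|e_t|\le36\,\delta^2\sigma^{h-H}+2\delta|e_t| .
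$$

By Eq. (15), the finite number $E=\sigma^H\sup_t\|e_t\|_\sigma$ obeys

$$
E\le C_\sigma C_f\,(36\delta^2+2\delta E).
$$

For $\delta$ below a constant independent of $L$, this gives $E\le\delta$. The supremum of $|\xi_t|$ at height $H$ is then at least $2\delta$, a contradiction. Thus $r_L\le3\delta/Y(H)$, which completes the proof of Eq. (14).

Two applications follow. In the interior of the surviving niche (13), the point $\omega=1/g$ lies inside the ellipse and has $|S|=D>1$. Hence $\alpha>0$: even this niche does not tolerate perturbations of a fixed size.

For the second, take Eq. (4) with $g=1/(R+1)$ and $4R/(R+1)^2<D<1$. Then $|S|<1$ on the whole real interval $[0,2R+2]$, so the state is linearly stable on every graph with degrees at most $R+1$. On the curve $|z_-|=\sigma$, however, $S$ traces an ellipse whose major axis has the real endpoints

$$
-D\pm\frac{(R/\sigma\pm\sigma)^2}{(R+1)^2}.
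$$

It follows that $\rho>1$ and

$$
R/\rho-\rho=(R+1)\sqrt{1-D}.\tag{18}
$$

The exponent $\alpha$ increases from $0$ to $1/2$ across this range of $D$.

### Selection of patterns

Let $f$ be smooth and depend on a parameter $\epsilon$. Suppose that $S(\omega_c)=-1-\epsilon$ for a nonresonant zero $\omega_c$ of $P_m$, while $|S|<1$ at all other eigenvalues when $\epsilon=0$. This is the situation on the wall of a niche. By Result 1, the critical eigenspace consists exactly of the modes $\sum_iu_i\psi_i$ of Sec. III. They occupy $n=R^{L-m}$ subtrees of height $m$. Let $\Pi$ be the orthogonal projection onto this eigenspace.

By the centre manifold theorem [13], nearby periodic orbits lie on an invariant manifold tangent to the eigenspace, and their stability is decided there. Parametrize it as $\xi=a+\phi(a)+O(|a|^3)$, with $a$ a critical mode and $\phi$ quadratic.

At first order, each time step multiplies $a$ by a number. The quadratic terms of the $K$th iterate are therefore a polynomial in $\Delta$ applied to $a^2$. They are removed by taking $\phi$ equal to $[1-S(\Delta)]^{-1}$ times these terms. Each cubic term is then a polynomial in $\Delta$ applied to a product $a\,[J(\Delta)a^2]$, with $J$ rational. The projection $\Pi$ replaces the outer polynomial by its value at $\omega_c$. The $K$th iterate thus reduces to

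$$
a\mapsto-(1+\epsilon)a+\Pi\big[a\,W(\Delta)a^2\big]+O(|a|^4+|\epsilon||a|^2),\tag{19}
$$

where $W$ is a real rational function.

For $\epsilon>0$ put $a=\sqrt\epsilon\,u$. The square of the map (19) becomes

$$
u\mapsto u-2\epsilon\nabla V(u)+O(\epsilon^{3/2}),\qquad V=-\tfrac12|u|^2+\tfrac14Q,\qquad Q=\langle u^2,W(\Delta)u^2\rangle .\tag{20}
$$

The remainder is uniform in $C^1$ on bounded sets. By the implicit function theorem, each pair $\pm u$ of nondegenerate minima of $V$ gives exactly one linearly stable orbit of period $2K$ for small $\epsilon>0$.

Conversely, suppose the cubic term in Eq. (19) vanishes only at $a=0$. Then all nearby orbits of period $2K$ have $|a|=O(\sqrt\epsilon)$. After rescaling, the stable ones can accumulate only at critical points of $V$ with nonnegative Hessian.

One has $Q=\sum_{ij}T_{ij}u_i^2u_j^2$, with $T_{ij}=\langle\psi_i^2,W(\Delta)\psi_j^2\rangle$. By symmetry, $T_{ij}$ depends only on the height of the last common ancestor of $i$ and $j$. Hence there are constants $c,\kappa_m,\dots,\kappa_L$ such that

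$$
Q=c\sum_iu_i^4+\sum_{h(w)\ge m}\kappa_{h(w)}I_w^2,\qquad I_w=\sum_{i\ \text{descending from}\ w}u_i^2 .\tag{21}
$$

Call $w$ *active* if $I_w>0$. Let $Q_w$ be the part of Eq. (21) contributed by the subtree of $w$, and for active $w$ put $q_w=Q_w/I_w^2$.

**Result 4.** *Let $R\ne3$ and $c\ne0$. The nondegenerate minima of $V$ are exactly the configurations that obey the following rules.*

*(i) At an active cell $v$ of height $m$, the $R$ coefficients $u_i$ take one positive value $p$ times and one negative value $R-p$ times. If $c>0$, then $R/3<p<2R/3$. If $c<0$, then $p=1$ or $p=R-1$. Moreover*

$$
q_v=\kappa_m+c\,\Big[\frac{R}{p(R-p)}-\frac3R\Big].\tag{22}
$$

*(ii) At an active cell $w$ of greater height, one of two alternatives holds.*

- *All $R$ daughters $j$ are active, with $q_j>0$ and $I_j\propto1/q_j$. Then $q_w=\kappa_{h(w)}+(\sum_j1/q_j)^{-1}$.*
- *Exactly one daughter $j$ is active, and $q_j<0$. Then $q_w=\kappa_{h(w)}+q_j$.*

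*(iii) At the root, $q_o>0$ and $I_o=1/q_o$.*

Describe each active group of sisters by its intensity $I_v$ and its shape $\hat u=u/\sqrt{I_v}$. The shape enters $V$ only through $cI_v^2\sum\hat u_i^4$. At a critical point, the Hessian therefore splits into shape directions, intensity directions and inactive groups.

*Shapes.* A shape must minimize $c\sum\hat u_i^4$ subject to $\sum\hat u_i=0$ and $\sum\hat u_i^2=1$. For $R=2$ the only shapes are $\pm(1,-1)/\sqrt2$, so let $R\ge4$. At a critical point the $\hat u_i$ are roots of a monic cubic $X$ with no quadratic term. The constrained Hessian is a positive multiple of $c\sum X'(\hat u_i)\eta_i^2$, on vectors with $\sum\eta_i=\sum\hat u_i\eta_i=0$.

Suppose three distinct roots $r_1<r_2<r_3$ occur, with multiplicities $n_1,n_2,n_3$. The signs of $X'(r_j)$ are $+,-,+$. Variations within one cluster show that a nonnegative Hessian requires $n_2=1$ if $c>0$, and $n_1=n_3=1$ if $c<0$.

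Since $\sum1/X'(r_j)=\sum r_j/X'(r_j)=0$, the vector equal to $1/[n_jX'(r_j)]$ on cluster $j$ is admissible. On it the Hessian form equals

$$
c\sum_j\frac{1/n_j-1}{X'(r_j)},
$$

which is negative in both cases. So only two values occur.

Up to a positive scale, these values are $R-p$ and $-p$, and the third root is $2p-R$. The corresponding values of $X'$ are $R(2R-3p)$ and $R(3p-R)$. Admissible vectors sum to zero in each cluster, so the Hessian is positive exactly as stated in (i). Evaluating $\sum\hat u_i^4$ gives Eq. (22).

*Intensities.* With the shapes fixed, $Q_w$ is a quadratic form in the $I_v$, $h(v)=m$. Call an active cell $w$ *rigid* if the following hold in its subtree:

- $\frac12\partial Q_w/\partial I_v$ has a common value at all active $v$. By Euler's identity this value is $q_wI_w$.
- This derivative is strictly larger at inactive $v$.
- $Q_w$ is positive definite on variations of the active intensities that have zero sum.

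Active cells of height $m$ are trivially rigid. The conditions for a nondegenerate minimum in the intensity and inactive directions are that the root be rigid and that (iii) hold.

Now use $Q_w=\sum_jQ_j+\kappa_{h(w)}I_w^2$. In an active daughter $j$, split a variation into a part with zero sum and a rescaling that changes $I_j$ by $t_j$. The first condition makes these two parts orthogonal for $Q_j$, and the rescaling contributes $q_jt_j^2$. In an inactive daughter the gradient of $Q_j$ vanishes. Hence $w$ is rigid exactly when its active daughters are rigid and

- the products $q_jI_j$ have a common value $\mu$;
- $\sum q_jt_j^2>0$ for all nonzero $(t_j)$ with $\sum t_j=0$;
- $\mu<0$ if some daughter is inactive.

All the $q_j$ have the sign of $\mu$. If $\mu>0$, every daughter must be active. If $\mu\le0$, only one can be active, and then $\mu<0$. Induction on the height gives (ii) and completes the proof.

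Whenever rule (i) allows only one value of $p(R-p)$, the number $q_w$ depends only on $h(w)$. The active subtrees then form a Cantor-like set that keeps, at each height, either all branches or one.

### Patterns of the logistic map

**Result 5.** *Consider a wall of a period-two niche of the logistic map, belonging to a single nonresonant zero $\omega_c$ of $P_m$. Suppose that $g\omega_c\ge1/2$, and increase $\lambda$ slightly beyond the wall at fixed $g$. If $3\nmid R$, the number of linearly stable period-four orbits near the synchronized state is exactly*

$$
\frac12\Bigg[\sum_{R/3<p<2R/3}\binom Rp\Bigg]^{R^{L-m}} .\tag{23}
$$

*In each of them all $R^{L-m}$ subtrees are active. If $3\mid R$, Eq. (23) is a lower bound.*

By Result 2, the hypothesis $g\omega_c\ge1/2$ holds on all walls within the band once $L$ is large.

To compute $W$, use the variable $w=1+\lambda(1-2x)$. Equation (1) becomes

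$$
{\bf w}\mapsto\tfrac12({\bf w}^2-D)+B{\bf w},\qquad B=g\Delta-1 .
$$

The synchronized orbit is $w=\pm d$, with $d=\sqrt D$. Put $\beta=g\omega_c-1$ and $s=d+\beta>0$. On the wall $D=1+\beta^2$, so $\beta-d=-1/s$.

Starting from the deviation $a+\phi$ at $w=d$, one step gives $sa+\phi'+a\phi+\cdots$. The quadratic parts satisfy

$$
\phi'=(B+d)\phi+\tfrac12a^2,\qquad \phi=(B-d)\phi'+\tfrac12s^2a^2 .
$$

After the second step the projected cubic term is $\Pi[a(s\phi'-\phi/s)]$. Solve the two linear equations, and use $s^2-s^{-2}=4\beta d$ and $s^2+s^{-2}=2+4\beta^2$. The result is

$$
W=sd\;\frac{1+2\beta^2+2\beta B}{2+\beta^2-B^2}.\tag{24}
$$

On the spectrum, $-1\le B<\sqrt{2+\beta^2}$, so the denominator is positive. For $\beta\ge0$ the numerator is at least $1+2\beta^2-2\beta>0$. For $-1/2\le\beta<0$ it is positive because $2|\beta|\sqrt{2+\beta^2}\le1+2\beta^2$. Thus $W(\Delta)$ is positive definite, and so is the matrix $T$.

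Testing $T$ on the difference of two sister coordinates gives $c>0$. Define

$$
\bar q_m=\kappa_m+c/R,\qquad \bar q_k=\kappa_k+\bar q_{k-1}/R .
$$

Testing $T$ on the difference of the indicator vectors of two sister subtrees of height $k$ gives $\bar q_k>0$. For $k=L$, use the constant vector instead.

Every shape has $\sum\hat u_i^4\ge1/R$, so induction gives $q_w\ge\bar q_{h(w)}>0$. For any choice of shapes, the first alternative in (ii) therefore applies at every height and produces a fully active minimum in the intensities. Each subtree chooses its set of $p$ positive branches independently, and $u$ and $-u$ belong to the same orbit. This gives the number (23).

It remains to exclude other stable orbits. Since $Q>0$ for $u\ne0$, the converse stated after Eq. (20) applies. If $3\nmid R$, a shape with nonnegative Hessian is automatically one of those in (i). For fixed shapes, $V$ is strictly convex in the intensities. The first-order conditions for a minimum on $I_v\ge0$ then have only one solution, which is the fully active one already found. This proves Result 5.

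As an example, take $R=4$ and the larger zero of $P_2$. It exceeds $R+1$, so it bounds a niche at every depth $L\ge2$. Just beyond its wall there are exactly $\frac12\,6^{4^{L-2}}$ stable period-four orbits near the synchronized state.

For $R=3$ every shape has $\sum\hat u_i^4=1/2$. The same argument shows that the minima of $V$ form an $n$-dimensional torus on which all the $I_v$ are equal. Any nearby stable period-four orbit therefore has, to leading order, the same intensity on every subtree. This applies to the wall $\omega_c=(5+\sqrt{21})/2$ used in Fig. 6 of Ref. [2].

## V. Conclusions

The spectrum of a regular tree has accidental degeneracies only for $R=2$ and $R=3$, and Result 1 lists them all. The period-two niches produced by gaps within the band have heights of order at most $(\ln N)^{-2}$. One further niche persists at infinite depth, and only for $R\ge22$.

The eigenvalues alone do not describe the nonlinear behaviour. A displacement of the boundary cells of size $N^{-\alpha+o(1)}$ can grow to a fixed size as it travels toward the root, even when every mode decays. Beyond a niche wall, the nonlinearity selects from the degenerate eigenspace by the rules of Result 4. For the logistic map and fixed $m$, with $R\neq3$, it leaves exponentially many stable patterns.

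These results have three limits. Result 3 concerns the largest excursion under the worst perturbation, and the excursion may be transient. Results 4 and 5 hold in a parameter range that may shrink with $L$. Finally, when $3\mid R$, the cubic terms do not decide the shapes with $p=R/3$ or $2R/3$, or the position on the torus for $R=3$. I have not computed the higher-order terms that this requires.
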